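\documentclass[10pt]{article}

\title{A short proof of the Tramel--Xia wall-crossing theorem for curves of negative self-intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem \ref{thm:stab}}
\newtheorem*{thmB}{Theorem \ref{thm:mod}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CDb}{\mathcal{D}^b}
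\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\RsHom}{\mathbf{R}\mathcal{H}om}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\maketitle

\begin{abstract}
Let $C$ be a smooth rational curve with $C^2=-n\le -2$ on a smooth complex projective surface $X$. Tramel and Xia attached to $C$ a wall of the geometric chamber in $\Stab(X)$. They showed that beyond this wall, the moduli space of stable objects with the class of a point is $X$ glued to $\BP^{n-1}$ along $C$.

We give a short proof, which includes the construction of the wall and its support property. The wall comes from one linear inequality, found by restricting semistable objects to $C$. The scheme structure of the moduli space comes from the identity $d\circ d=0$ in one complex of free modules.
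\end{abstract}

\section{Introduction}

Let $X$ be a smooth complex projective surface. Ample classes on $X$ give rise to stability conditions on $\CDb(X)$ \cite{K3,AB}. These lie in the geometric chamber of $\Stab(X)$, and their moduli space of stable objects of class $[\CO_x]$ is $X$ itself. When the ample class degenerates to a nef class vanishing on a rational curve, one can reach a wall, and the moduli space may change. Bridgeland \cite{K3} treated $(-2)$-curves on K3 surfaces, and Toda \cite{Toda13} showed that for a $(-1)$-curve the new moduli space is the blow-down. Tramel and Xia \cite{TX} treated every self-intersection $-n\le-2$, and found that a new component appears when $n\ge3$. The purpose of this paper is to give a simpler proof of their theorem.

Fix a curve $C\cong\BP^1$ on $X$ with $C^2=-n\le-2$. Let $H\in\NS(X)_\BR$ satisfy $H^2>0$, $H\cdot C=0$, and $H\cdot C'>0$ for all other irreducible curves $C'$. Choose $\beta\in\NS(X)_\BR$ with $\beta\cdot H=0$, an integer $k$, and $z\in\BC$ such that
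\begin{gather}
k+\frac n2<\beta\cdot C<k+\frac n2+1, \label{eq:k}\\
\Real z-\frac{(\Imag z)^2}{2H^2}>-\frac{\beta^2}{2}. \label{eq:z}
\end{gather}
Tramel and Xia consider the central charge
$$Z_{H,\beta}=-\ch_2+\beta\cdot\ch_1+z\ch_0+\,i\,H\cdot\ch_1$$
on a double tilt $\CB=\CB_{H,k}^{-\Imag z}$ of the category of coherent sheaves, recalled in Definition \ref{def:heart}.

\begin{thmA}
The pair $\sigma=(Z_{H,\beta},\CB)$ is a stability condition with the support property.
\end{thmA}

For real $z$, condition (\ref{eq:z}) is the one in \cite{TX}. For other $z$ the inequality in the arXiv version of \cite{TX} needs this correction; see Remark \ref{rem:ineq}. The stability condition $\sigma$ lies on a wall of the geometric chamber. Let $\tau$ be any stability condition sufficiently close to $\sigma$ on the other side of this wall.

\begin{thmB}
The moduli space $M_\tau([\CO_x])$ is isomorphic to $X\sqcup_C\BP^{n-1}$, with $C\subset\BP^{n-1}$ a rational normal curve, and it carries a universal family.
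\end{thmB}

In \cite{TX} the heart is built first. The Harder--Narasimhan property is then checked by hand, the support property is proved by induction over walls from the large volume limit, and real classes are treated last. Chou \cite{Chou} extended this method to ADE configurations. Vilches \cite{Vil1} simplified the construction, for rational classes and more general contractions, by fixing the real part of the central charge while the polarization moves. He proves the support property separately, again through the large volume limit. We borrow his idea of fixing the real part, and Lemma \ref{lem:slopes} is a quantitative version of an argument in \cite[Section 3.2]{Vil1}. The new step is the inequality of Proposition \ref{prop:key}. Applied to a single ample class, it allows the deformation theorem to reach the wall. This gives Harder--Narasimhan filtrations and the support property together, for all real parameters.

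For the moduli space, \cite{TX} passes to a formal model of $X$ along $C$, glues two families by means of explicit resolutions, computes tangent spaces, and proves reducedness with the Kuranishi map. Vilches \cite{Vil2} treats this and further examples using explicit differential graded Lie algebras. We keep the two families of \cite{TX} and its use of Serre duality. The other steps are replaced by a bound on the conormal sheaf of $\BP^{n-1}$ in the moduli space: it is locally a cyclic $\CO_C$-module. This forces the local rings to be those of $X\sqcup_C\BP^{n-1}$, and we never compute $\Ext^1(E,E)$ or $\Ext^2(E,E)$ for the new stable objects $E$. Describing the normal directions to a locus of extensions by relative Ext sheaves is classical in wall-crossing; see for example \cite{EG}. The relations we find are those of the reconstruction algebra of the singularity $\frac1n(1,1)$ \cite{Wemyss}, which suggested the argument but is not used in it.

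Sections \ref{sec:near}--\ref{sec:heart} prove the first theorem, and Sections \ref{sec:wall} and \ref{sec:local} prove the second. No result of \cite{TX,Chou,Vil1,Vil2} is assumed.

\section{Background}

We use the language of \cite{Bridgeland}. Classes of objects are taken in the numerical Grothendieck group $\Lambda$, and we fix a Euclidean norm on $\Lambda_\BR$. A stability condition $(Z,\CP)$ has the \emph{support property} if $\|E\|/|Z(E)|$ is bounded on semistable objects. Equivalently, some quadratic form on $\Lambda_\BR$ is nonnegative on semistable objects and negative definite on $\ker Z$. Such stability conditions form a manifold $\Stab(X)$, and $(Z,\CP)\mapsto Z$ is a local homeomorphism to $\Hom(\Lambda,\BC)$. Angle brackets denote extension closure. The cocone of a morphism is its cone shifted by $[-1]$.

Let $B,\omega\in\NS(X)_\BR$ with $\omega$ nef, and write $\ch^B=e^{-B}\ch$. Let $\CT_\omega$ consist of the sheaves whose quotients of positive rank all have $\omega\cdot\ch_1^B>0$. Let $\CF_\omega$ consist of the torsion-free sheaves whose subsheaves all have $\omega\cdot\ch_1^B\le0$. Put $\CA_\omega=\langle\CF_\omega[1],\CT_\omega\rangle$.

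\begin{thm}[{\cite{K3,AB}, \cite[Theorem 6.10]{MS}}]\label{thm:ample}
For $\omega$ an ample real class and $a>0$, the central charge $-\ch_2^B+a\ch_0+\,i\,\omega\cdot\ch_1^B$ and the heart $\CA_\omega$ define a point of $\Stab(X)$, which depends continuously on $\omega$.
\end{thm}

The references take $a=\omega^2/2$. The general case follows by rescaling $\omega$ and then the imaginary part of the central charge.

\begin{thm}[{\cite[Proposition A.5]{BMS}, \cite[Theorem 1.2]{Bayer}}]\label{thm:deform}
Let $\Theta$ be a quadratic form which is nonnegative on the semistable objects of $(Z,\CP)\in\Stab(X)$. A path of central charges starting at $Z$, on all of whose kernels $\Theta$ is negative definite, lifts uniquely to a path in $\Stab(X)$ starting at $(Z,\CP)$.
\end{thm}

We also need the standard local description of wall-crossing; compare \cite[Section 9]{K3}. It implies in particular that stability of an object is an open condition on $\Stab(X)$.

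\begin{lem}\label{lem:nearby}
Let $(Z,\CP)\in\Stab(X)$ and $v\in\Lambda$, with $Z(v)\in\BR_{>0}e^{i\pi\phi}$. The following holds for all $\tau=(Z',\CP')$ close enough to $(Z,\CP)$. An object $E$ of class $v$ is $\tau$-semistable of phase near $\phi$ if and only if $E\in\CP(\phi)$ and $\phi_\tau(F)\le\phi_\tau(G)$ for each exact sequence $0\to F\to E\to G\to0$ of nonzero objects of $\CP(\phi)$. Stability corresponds to strict inequalities. Here $\phi_\tau$ is the branch of $\frac1\pi\arg Z'$ near $\phi$.
\end{lem}

\begin{proof}
Suppose $F,G\in\CP(\phi-\frac13,\phi+\frac13)$, possibly zero, and $[F]+[G]=v$. Their Harder--Narasimhan factors have $|Z|\le2|Z(v)|$, so by the support property only finitely many classes occur as such factors. Hence there is $0<\eta<\frac16$ such that $F$ and $G$ lie in $\CP(\phi)$ whenever they lie in $\CP(\phi-2\eta,\phi+2\eta)$. If the two slicings are at distance less than $\eta$, then
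$$\CP(\phi)\subset\CP'(\phi-\eta,\phi+\eta)\subset\CP(\phi-2\eta,\phi+2\eta).$$
So the first two categories contain the same objects $E$ of class $v$, and the same triangles $F\to E\to G$. Such triangles in the second category test $\tau$-stability and $\tau$-semistability.
\end{proof}

A \emph{family} over a scheme $S$ is a perfect complex on $S\times X$. Restrictions of families are derived, and $p_1,p_2$ denote the two projections.

\begin{thm}[{\cite{Inaba}, \cite[Theorem 4.2.1, Corollary 4.3.3]{Lie06}}]\label{thm:spl}
The families whose fibres $E$ have only scalar endomorphisms and satisfy $\Ext^{<0}(E,E)=0$ form a $\mathbb{G}_m$-gerbe over an algebraic space $\Spl(X)$, locally of finite type over $\BC$.
\end{thm}

In particular, over a complete Noetherian local $\BC$-algebra with residue field $\BC$, the points of $\Spl(X)$ are the isomorphism classes of such families. The moduli space $M_\tau([\CO_x])$ is the subfunctor of $\Spl(X)$ where the closed fibres are $\tau$-stable of class $[\CO_x]$ and phase near $1$. Its openness will come out of the proof.

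\section{Semistable objects near a nef divisor}\label{sec:near}

We first put $Z_{H,\beta}$ in the form of Theorem \ref{thm:ample}. Set
$$b=-\frac{\Imag z}{H^2},\qquad B=\beta+bH,\qquad a=\Real z+\frac{\beta^2}2-\frac{(\Imag z)^2}{2H^2},\qquad \theta=\beta\cdot C-k-\frac n2.$$
Conditions (\ref{eq:k}) and (\ref{eq:z}) say that $\eps=\min(\theta,1-\theta,a/2)$ is positive. For $t\ge0$ define
$$H_t=H-tC,\qquad R=-\ch_2^B+a\ch_0,\qquad I_t=H_t\cdot\ch_1^B,\qquad Z_t=R+iI_t.$$
Then $Z_0=Z_{H,\beta}+b\Imag Z_{H,\beta}$. This shear of $\BC$ affects neither hearts nor stable objects, so we may work with $Z_0$. Since $\ch_2(\CO_C(l))=l+\frac n2$, we have
\begin{equation}\label{eq:OC}
Z_t(\CO_C(l))=(\theta+k-l)+i\,nt.
\end{equation}
We write $\CT_t,\CF_t,\CA_t$ for the categories attached to $B$ and $H_t$. We put $\mu_t=I_t/\rk$ on sheaves of positive rank, and $\nu_t=-R/I_t$ on $\CA_t$, with $\nu_t=+\infty$ where $I_t=0$.

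The class $H_t$ is ample for small $t>0$. Indeed, $H$ is nef and big, so it is the sum of an ample class and an effective $\BR$-divisor $\Gamma$. For small $t>0$ the class $H_t-\Gamma$ is still ample, $H_t$ is positive on the finitely many components of $\Gamma$, and $H_t^2=H^2-nt^2>0$. So the Nakai criterion for real classes \cite[Theorem 2.3.18]{Laz} applies.

Fix $t_0>0$ such that $H_t$ is ample and $(nt_0)^2\le aH_t^2$ for $0<t\le t_0$. For these $t$, let $\sigma_t=(Z_t,\CA_t)$ be the stability condition of Theorem \ref{thm:ample}. If $F$ is a torsion-free $\mu_t$-semistable sheaf, the Bogomolov inequality and the Hodge index theorem give $2\rk(F)\ch_2^B(F)\le\ch_1^B(F)^2\le I_t(F)^2/H_t^2$. Therefore
\begin{equation}\label{eq:bog}
|\mu_t(F)|\le nt_0\quad\Longrightarrow\quad R(F)\ge\Big(a-\frac{\mu_t(F)^2}{2H_t^2}\Big)\rk F\ge\eps\rk F.
\end{equation}

\begin{lem}\label{lem:slopes}
Let $0<nt\le\delta\le nt_0$, and let $E\in\CA_t$ be $\sigma_t$-semistable.
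\begin{enumerate}
\item If $\nu_t(E)>-\eps/\delta$, then all quotient sheaves of $\CH^0(E)$ of positive rank have $\mu_t>\delta$, and $\Hom(E,\CO_C(k))=0$.
\item If $\nu_t(E)<\eps/\delta$, then all nonzero subsheaves of $\CH^{-1}(E)$ have $\mu_t<-\delta$, and $\Hom(\CO_C(k+1),E)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $G$ be a sheaf of positive rank which is a quotient of $E$ in $\CA_t$. Its last $\mu_t$-Harder--Narasimhan factor $F$ is again a quotient of $E$ in $\CA_t$, and $\mu_t(F)>0$. If $\mu_t(F)\le\delta$, then $\nu_t(F)\le-\eps/\delta$ by (\ref{eq:bog}), contradicting semistability. So $\mu_t(F)>\delta$, and in particular $I_t(G)>\delta$. The case $G=\CH^0(E)$ is the first claim.

Now let $G$ be the image in $\CA_t$ of a nonzero map $E\to\CO_C(k)$. It is a sheaf with $I_t(G)\le nt\le\delta$, so it is torsion by the above. The kernel of the map of sheaves $G\to\CO_C(k)$ lies in $\CF_t$, so it vanishes. Thus $G=\CO_C(l)$ with $l\le k$, and (\ref{eq:OC}) gives $\nu_t(G)\le-\eps/\delta$, a contradiction.

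(2) Let $G\subset E$ in $\CA_t$ with $\CH^{-1}(G)\ne0$, and let $F$ be the first $\mu_t$-Harder--Narasimhan factor of $\CH^{-1}(G)$. Then $F[1]\subset E$ and $\mu_t(F)\le0$. If $\mu_t(F)\ge-\delta$, then $\nu_t(F[1])\ge\eps/\delta$ by (\ref{eq:bog}), contradicting semistability. So $\mu_t(F)<-\delta$, and in particular $I_t(G)>\delta$. The case $G=E$ is the first claim.

The image $G$ of a nonzero map $\CO_C(k+1)\to E$ has $I_t(G)\le\delta$, so $\CH^{-1}(G)=0$. Hence $G$ is $\CO_C(k+1)$ or a sheaf of finite length. In both cases $\nu_t(G)\ge\eps/\delta$, a contradiction.
\end{proof}

Let $j\colon C\to X$ be the inclusion. The next inequality is the main point of the construction.

\begin{prop}\label{prop:key}
Let $0<t\le t_0$, and let $E\in\CA_t$ be $\sigma_t$-semistable with $|\nu_t(E)|<\eps/(nt)$. Then $I_0(E)\ge\frac1nI_t(E)$.
\end{prop}

\begin{proof}
Since $\CH^{-1}(E)$ is torsion-free and $C$ is a smooth curve, $\mathbf{L}j^*E\cong V_0\oplus V_1[1]$ for sheaves $V_0,V_1$ on $C$. Call their ranks $r_0,r_1$. Let $m$ be the length of the torsion of $\CH^0(E)$ at the generic point of $C$. Computing over the discrete valuation ring $\CO_{X,C}$ gives $r_0\le\rk\CH^0(E)+m$ and $r_1\le\rk\CH^{-1}(E)+m$. The torsion of $\CH^0(E)$ has $I_t\ge mnt$, so Lemma \ref{lem:slopes} with $\delta=nt$ yields
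$$I_t(E)\ge nt\big(m+\rk\CH^0(E)+\rk\CH^{-1}(E)\big)\ge nt\max(r_0,r_1).$$

We have $j^!E=\mathbf{L}j^*E\otimes\CO_C(-n)[-1]$. By adjunction, the two vanishings of Lemma \ref{lem:slopes} become
$$\Hom_C(V_0,\CO_C(k))=0,\qquad\Hom_C(\CO_C(k+1),V_1(-n))=0.$$
A sheaf on $\BP^1$ is a direct sum of line bundles and a torsion sheaf. Hence $\deg V_0\ge(k+1)r_0$ and $\deg V_1\le(k+n)r_1$. As $B\cdot C=k+\frac n2+\theta$, we obtain
\begin{align*}
-C\cdot\ch_1^B(E)&=(B\cdot C)(r_0-r_1)-\deg V_0+\deg V_1\\
&\le\Big(\frac n2-1+\theta\Big)r_0+\Big(\frac n2-\theta\Big)r_1\le(n-1)\max(r_0,r_1),
\end{align*}
because both coefficients are positive. Thus $I_t(E)-I_0(E)=-t\,C\cdot\ch_1^B(E)\le\frac{n-1}nI_t(E)$.
\end{proof}

\section{Support property}\label{sec:support}

\begin{prop}\label{prop:limit}
The path $(\sigma_t)_{0<t\le t_0}$ extends continuously to a point $\sigma_0\in\Stab(X)$ with central charge $Z_0$.
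\end{prop}

\begin{proof}
By the support property of $\sigma_{t_0}$, there is $\kappa>0$ such that $\|E\|^2$ and $|I_0(E)I_{t_0}(E)|$ are at most $\kappa|Z_{t_0}(E)|^2$ for all $\sigma_{t_0}$-semistable $E\in\CA_{t_0}$. Put $c=\eps/(nt_0)$ and $\lambda=(\kappa+1)(1+c^{-2})$. On all these objects,
$$I_0I_{t_0}+\lambda R^2\ge\tfrac1n|Z_{t_0}|^2.$$
This follows from Proposition \ref{prop:key} when $|R|<cI_{t_0}$, and from $|Z_{t_0}|^2\le(1+c^{-2})R^2$ otherwise. So the quadratic form
$$\Theta=I_0I_{t_0}+\lambda R^2-\frac1{n\kappa}\|\cdot\|^2$$
is nonnegative on $\sigma_{t_0}$-semistable objects. For $0\le t\le t_0$ the linear form $I_t$ is a convex combination of $I_0$ and $I_{t_0}$. On $\ker Z_t$ we therefore have $R=0$ and $I_0I_{t_0}\le0$, so $\Theta$ is negative definite there. Theorem \ref{thm:deform} lifts the path $(Z_t)_{0\le t\le t_0}$ to a path through $\sigma_{t_0}$. By uniqueness of lifts, it agrees with $\sigma_t$ for $t>0$.
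\end{proof}

\section{Comparison with the heart of \cite{TX}}\label{sec:heart}

Tramel and Xia tilt $\CA_0$ at the torsion pair with torsion-free part $\langle\CO_C(l)\mid l\le k\rangle$. In terms of generators, their category is the following. We do not need to know in advance that it is a heart.

\begin{defn}\label{def:heart}
The category $\CB$ is the extension closure of the objects of three types:
\begin{enumerate}
\item[(a)] sheaves $T\in\CT_0$ with $\Hom(T,\CO_C(k))=0$;
\item[(b)] shifts $F[1]$ with $F\in\CF_0$;
\item[(c)] shifts $\CO_C(l)[1]$ with $l\le k$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:onC}
Let $T$ be a sheaf supported set-theoretically on $C$.
\begin{enumerate}
\item If $\Hom(\CO_C(k+1),T)=0$, then $T\in\langle\CO_C(l)\mid l\le k\rangle$.
\item If $\Hom(T,\CO_C(k))=0$, then $T\in\langle\CO_C(l),\CO_x\mid l>k,\ x\in C\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
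Let $\mathcal{I}$ be the ideal of $C$, so that $\mathcal{I}/\mathcal{I}^2=\CO_C(n)$. In (1), let $T_m\subset T$ be the subsheaf killed by $\mathcal{I}^m$. Then $T_1$ is a sum of line bundles of degree at most $k$ on $C$. So is $T_{m+1}/T_m$, since it embeds in $T_1(-mn)$. In (2), the line bundle summands of $T/\mathcal{I}T$ have degree greater than $k$. The same holds for $\mathcal{I}^mT/\mathcal{I}^{m+1}T$, since it is a quotient of $(T/\mathcal{I}T)(mn)$.
\end{proof}

\begin{thm}\label{thm:stab}
The pair $\sigma=(Z_{H,\beta},\CB)$ is a stability condition with the support property.
\end{thm}

\begin{proof}
By Proposition \ref{prop:limit}, it suffices to show that $\CB$ is the heart of $\sigma_0$. There are no negative Ext groups between the generators of $\CB$, hence none between its objects. A subcategory with this property which contains the heart of a bounded t-structure equals that heart, as one sees from the top and bottom cohomology of an object. So we need only show that every $\sigma_0$-stable object $E$ of phase $\phi\in(0,1]$ lies in $\CB$.

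For small $t>0$ the object $E$ is $\sigma_t$-stable by Lemma \ref{lem:nearby}, and its phase tends to $\phi$ as $t\to0$. Since $I_t(E)$ is an affine function of $t$, there are two cases.

In the first case, $E\in\CA_t$ for all small $t>0$. As $\phi>0$, there is a fixed $\delta\in(0,nt_0]$ with $\nu_t(E)>-\eps/\delta$ for all small $t$. Letting $t\to0$ in Lemma \ref{lem:slopes}(1), we see that $\CH^0(E)$ has no nonzero map to $\CO_C(k)$, and that its quotients of positive rank have $\mu_0\ge\delta$. So it is of type (a). Also $\CH^{-1}(E)\in\CF_t$ for all small $t$, which gives $\CH^{-1}(E)\in\CF_0$. Hence $E\in\CB$.

In the second case, $\phi=1$ and $G=E[-1]\in\CA_t$ for all small $t>0$, with $\nu_t(G)\to-\infty$. Lemma \ref{lem:slopes}(2) with $\delta=nt_0$ gives $\Hom(\CO_C(k+1),G)=0$ and $I_t(G)\ge nt_0\rk\CH^{-1}(G)$. Since $I_0(G)=0$, the object $G$ is a sheaf, and it lies in $\CT_t$ for all small $t$. So $I_0\ge0$ on its quotients and $I_0\le0$ on its subsheaves. Its torsion subsheaf $T$ therefore has $I_0(T)=0$, and $G/T\in\CF_0$. No skyscraper sheaf embeds in $G$, since skyscraper sheaves have $\sigma_t$-phase $1$. Thus $T$ is supported on $C$, and Lemma \ref{lem:onC}(1) shows that $E=G[1]\in\CB$.
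\end{proof}

\begin{rem}\label{rem:ineq}
The arXiv version of \cite{TX} has $\Real z+(\Imag z)^2/H^2>-\beta^2/2$ in place of (\ref{eq:z}), and this is too weak. For $H$ integral and $m\gg0$ it admits $z=\frac12m^2H^2-imH^2$. But then $\CO_X(mH)[1]$ is an object of $\CB$ with central charge $0$. The correction does not restrict Theorem \ref{thm:mod}: the remaining sections apply to every $z$ for which $(Z_{H,\beta},\CB)$ is a stability condition with the support property.
\end{rem}

\section{Wall-crossing}\label{sec:wall}

Put $P=\CO_C(k+1)$, $Q=\CO_C(k)[1]$ and $v=[\CO_x]$. For $x\in C$ there is a triangle $P\to\CO_x\to Q$. So $v=[P]+[Q]$, and the classes $[P],[Q]$ are linearly independent.

\begin{lem}\label{lem:factors}
An object $E\in\CB$ of class $v$ is either $\CO_x$ with $x\notin C$, or an extension of $P$ and $Q$ in some order. If $0\to F\to E\to G\to0$ is an exact sequence of nonzero objects of $\CB$, then $\{F,G\}=\{P,Q\}$.
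\end{lem}

\begin{proof}
The function $I_0$ is nonnegative on the generators of $\CB$. If it vanishes on an object of $\CB$, it therefore vanishes on all factors in a filtration of that object by generators. The factors of type (a) are then torsion, supported on $C$ and finitely many points. So the rank is at most $0$, with equality only when type (b) does not occur. It follows that the objects with $I_0=\rk=0$ form a subcategory $\CB'\subset\CB$ closed under subobjects and quotients.

By Lemma \ref{lem:onC}(2), $\CB'$ is generated by skyscraper sheaves, the $\CO_C(l)$ with $l>k$, and the $\CO_C(l)[1]$ with $l\le k$. For $x\in C$ we have triangles
$$P\to\CO_x\to Q,\qquad\CO_C(l)\to\CO_C(l+1)\to\CO_x,\qquad\CO_x\to\CO_C(l-1)[1]\to\CO_C(l)[1].$$
Hence $\CB'=\langle P,Q,\CO_x\mid x\notin C\rangle$. These generators have classes $[P]$, $[Q]$ and $[P]+[Q]$, and both claims follow by comparing classes.
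\end{proof}

Near $\sigma$, the equation $\phi_\tau(P)=\phi_\tau(Q)$ defines a real hypersurface. By Lemmas \ref{lem:nearby} and \ref{lem:factors}, the sheaves $\CO_x$ with $x\in C$ are strictly semistable along it. On the side $\phi_\tau(P)<\phi_\tau(Q)$ all skyscraper sheaves are stable, because $\Hom(Q,\CO_x)=0$. So this hypersurface is a wall of the geometric chamber. From now on $\tau$ is close to $\sigma$ and satisfies $\phi_\tau(P)>\phi_\tau(Q)$.

\begin{prop}\label{prop:objects}
The $\tau$-semistable objects of class $v$ and phase near $1$ are the sheaves $\CO_x$ with $x\notin C$, and the extensions $Q\to E_\xi\to P$ with $0\ne\xi\in\Ext^1(P,Q)$. All of them are stable.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:nearby} and \ref{lem:factors}, stability and semistability both mean that the object lies in $\CB$ and does not have $P$ as a subobject. Since $\Hom(P,Q)=0$, an extension $Q\to E\to P$ has $P$ as a subobject exactly when it splits.
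\end{proof}

Write $S_d=H^0(\CO_C(d))$. From $\mathbf{L}j^*\CO_C(l)=\CO_C(l)\oplus\CO_C(l+n)[1]$ we get
$$\Ext_X^m(\CO_C(l),\CO_C(l+d))=H^m(\CO_C(d))\oplus H^{m-1}(\CO_C(d-n)).$$
So $\Ext^1(P,P)=\Ext^1(Q,Q)=0$, $\Ext^{\le0}(Q,P)=0$, and $\Ext^m(P,Q)=0$ for $m\ne1$. Using Serre duality and $\omega_X|_C\cong\CO_C(n-2)$, we identify
\begin{equation}\label{eq:exts}
\Ext^1(Q,P)=S_1,\qquad\Ext^1(P,Q)=S_{n-1}^*,\qquad\Ext^2(P,P)=S_{n-2}^*.
\end{equation}
Let $\BP\cong\BP^{n-1}$ be the space of lines in $\Ext^1(P,Q)$. Sending $x\in C$ to the functional of evaluation at $x$ embeds $C$ as a rational normal curve $\iota\colon C\to\BP$. The universal extension
\begin{equation}\label{eq:univ}
\CO_\BP(1)\boxtimes Q\to\CE_\BP\to\CO_\BP\boxtimes P
\end{equation}
has stable fibres, so it defines a morphism $\gamma_\BP\colon\BP\to\Spl(X)$.

\begin{lem}\label{lem:rigid}
Let $G$ be $P$ or $Q$. If all closed fibres of a family $\CE$ over a scheme $S$ of finite type are isomorphic to $G$, then $\CE\cong M\boxtimes G$ for a line bundle $M$ on $S$.
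\end{lem}

\begin{proof}
We have $\Hom(G,G)=\BC$ and $\Ext^1(G,G)=0$. So $\mathbf{R}p_{1*}\RsHom(p_2^*G,\CE)$ is locally a complex of free modules $\CO_S\to0\to\cdots$ starting in degree $0$. Its zeroth cohomology $M$ is a line bundle compatible with base change, and the evaluation map $M\boxtimes G\to\CE$ is an isomorphism on fibres.
\end{proof}

Below, $D$ denotes a local Artin $\BC$-algebra with residue field $\BC$, and a subscript $D$ denotes base change.

\begin{lem}\label{lem:P}
The map $\gamma_\BP$ is injective on $D$-points. A deformation $\CE$ of $E_\xi$ over $D$ lies in its image if and only if $E_\xi\to P$ lifts to a morphism $\CE\to P_D$.
\end{lem}

\begin{proof}
The cocone of a lift is $Q_D$ by Lemma \ref{lem:rigid}. So $\CE$ is the extension given by a class in $\Ext^1(P,Q)\otimes D$ with nonzero reduction, and this class is a $D$-point of $\BP$. The converse is clear. Since $\Ext^{\le0}(Q_D,P_D)=0$, an isomorphism between two such extensions induces automorphisms of $P_D$ and $Q_D$. These are units of $D$, so the two classes define the same $D$-point.
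\end{proof}

The second family is the elementary modification of the diagonal $\Delta\subset X\times X$ used in \cite{TX}. We construct it by the formula for the dual twist in \cite{ST}, which makes its fibres easy to read off.

\begin{lem}\label{lem:X}
There is a line bundle $L$ on $C$ and an exact sequence of sheaves on $X\times X$
\begin{equation}\label{eq:EX}
0\to j_*L\boxtimes\CO_C(k)\to\CE_X\to\CO_\Delta\to0
\end{equation}
such that $\CE_X$ defines a morphism $\gamma_X\colon X\to\Spl(X)$ with $\gamma_X|_C=\gamma_\BP\circ\iota$.
\end{lem}

\begin{proof}
Let $\CG=\mathbf{R}p_{1*}\RsHom(\CO_\Delta,p_2^*Q)$, whose fibre at $x$ is $\RHom(\CO_x,Q)$. Duality for the diagonal gives $\CG=Q\otimes\omega_X^{-1}[-2]$. This is a line bundle on $C$ placed in degree $1$, so its derived dual is $\CG^\vee=j_*L$ for a line bundle $L$. Define $\CE_X$ as the cocone of the coevaluation map $\CO_\Delta\to\CG^\vee\boxtimes Q$. This gives (\ref{eq:EX}), and over $X\setminus C$ the family $\CE_X$ is $\CO_\Delta$.

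Now restrict to $C\times X$. Since $\mathbf{L}j^*\CG^\vee=L\oplus L(n)[1]$, the coevaluation has two components
$$u_0\colon\CO_{\Delta_C}\to L\boxtimes Q,\qquad u_1\colon\CO_{\Delta_C}\to L(n)\boxtimes Q[1].$$
Coevaluation commutes with base change, so at $x\in C$ they generate the one-dimensional spaces $\Hom(\CO_x,Q)$ and $\Ext^1(\CO_x,Q)$. The cocone of $u_0$ thus has fibres $P$, and is of the form $M\boxtimes P$ by Lemma \ref{lem:rigid}. The octahedral axiom gives a triangle
$$L(n)\boxtimes Q\to\CE_X|_{C\times X}\to M\boxtimes P,$$
whose class at $x$ is the composition $P\to\CO_x\xrightarrow{u_1}Q[1]$. This class spans the image of $\Ext^1(\CO_x,Q)\to\Ext^1(P,Q)$. The Serre dual of that map is
$$S_{n-1}=\Hom(\CO_C(k),P\otimes\omega_X)\to\Hom(\CO_C(k),\CO_x\otimes\omega_X)\cong\BC,$$
which is evaluation at $x$. So the class of the triangle, a section of $M^{-1}\otimes L(n)\otimes\Ext^1(P,Q)$, vanishes nowhere and defines the morphism $\iota$. Hence $\CE_X|_{C\times X}$ is the pullback of $\CE_\BP$ along $\iota$, twisted by $M$.
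\end{proof}

Let $Y=X\sqcup_C\BP$ be the scheme obtained by gluing along $j$ and $\iota$, with structure sheaf $\CO_X\times_{\CO_C}\CO_\BP$. Such a gluing along closed immersions is also a pushout in the category of algebraic spaces \cite{TT}. So $\gamma_X$ and $\gamma_\BP$ define a morphism
$$\gamma\colon Y\to\Spl(X).$$
By Proposition \ref{prop:objects} and Lemma \ref{lem:P}, it maps $Y(\BC)$ bijectively onto the set of $\BC$-points of $M_\tau([\CO_x])$.

\section{On the local rings of the moduli space $M_\tau([\CO_x])$}\label{sec:local}

It remains to show that $\gamma$ is \'etale. To a family $\CE$ over $S$ we attach the perfect complex
$$K(\CE)=\mathbf{R}p_{1*}\RsHom(\CE,p_2^*P)$$
on $S$. Its formation commutes with base change.

\begin{lem}\label{lem:hankel}
The sheaf $N=\CH^{-1}(K(\CE_\BP)^\vee)$ on $\BP$ is locally generated by one element, and is killed by the ideal of $\iota(C)$.
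\end{lem}

\begin{proof}
Apply $K(-)^\vee$ to (\ref{eq:univ}). As $\Ext^1(P,P)=0$, the long exact sequence gives a presentation
$$\Ext^2(P,P)^*\otimes\CO_\BP\to\Ext^1(Q,P)^*\otimes\CO_\BP(1)\to N\to0.$$
At $[\xi]$ the first map is, up to sign, the transpose of $f\mapsto f\circ\xi$. By (\ref{eq:exts}) and the naturality of Serre duality, it is given by the pairing $S_1\times S_{n-2}\to\BC$, $(f,g)\mapsto\xi(fg)$. In monomial bases its matrix is
$$\begin{pmatrix}\xi_0&\xi_1&\cdots&\xi_{n-2}\\ \xi_1&\xi_2&\cdots&\xi_{n-1}\end{pmatrix}.$$
This matrix vanishes nowhere on $\BP$, so $N$ is locally cyclic. Its $2\times2$ minors kill $N$, and they generate the ideal of the rational normal curve. (For $n=2$ this ideal is zero.)
\end{proof}

Fix a closed point $e=[\xi]\in\BP$. Let $A$ be the completed local ring of $\Spl(X)$ at $E_\xi$, and let $\CE$ be the corresponding family over $A$. Let $A_\BP=\widehat\CO_{\BP,e}$, and let $J$ be the kernel of the homomorphism $A\to A_\BP$ induced by $\gamma_\BP$.

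\begin{lem}\label{lem:conormal}
We have $A/J\cong A_\BP$, and $J/J^2$ is a quotient of $N_e\otimes A_\BP$.
\end{lem}

\begin{proof}
Since $\Hom(E_\xi,P)=\BC$ and $\Ext^{<0}(E_\xi,P)=0$, the minimal free complex representing $K(\CE)$ has the form
$$A\xrightarrow{d^0}K^1\xrightarrow{d^1}K^2\to\cdots.$$
Let $J'$ be the ideal generated by the entries of $d^0$. For a local homomorphism $A\to D$ we have $\Hom(\CE_D,P_D)=\ker(d^0\otimes D)\subset D$. The map $E_\xi\to P$ lifts exactly when this kernel contains a unit, that is, when $J'D=0$. By Lemma \ref{lem:P}, the rings $A/J'$ and $A_\BP$ pro-represent the same subfunctor of the deformation functor of $E_\xi$. So $J'=J$ and $A/J\cong A_\BP$.

Since $d^1d^0=0$, the surjection $(d^0)^\vee\colon(K^1)^\vee\to J$ factors through $\coker(d^1)^\vee$. Thus $J/J^2$ is a quotient of $\coker((d^1)^\vee\otimes A_\BP)$. Because $d^0\otimes A_\BP=0$, this cokernel is $H^{-1}(K(\CE)^\vee\otimes A_\BP)=N_e\otimes A_\BP$.
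\end{proof}

\begin{prop}\label{prop:etale}
The morphism $\gamma$ induces an isomorphism of completed local rings at every closed point of $Y$.
\end{prop}

\begin{proof}
Let $x\in X\setminus C$. A deformation of $\CO_x$ over $D$ is a sheaf which is free of rank one over $D$, so it is the structure sheaf of the graph of a unique map $\Spec D\to X$. This proves the claim at $x$.

At a point $e\in\BP\setminus\iota(C)$, Lemmas \ref{lem:hankel} and \ref{lem:conormal} give $J=J^2$. So $J=0$ and $A\cong A_\BP$.

Finally let $e=\iota(x)$ with $x\in C$. Put $A_X=\widehat\CO_{X,x}$ and $A_C=A_X/(s)$, where $s$ is a local equation of $C$. Let $\psi\colon A\to A_X$ be induced by $\gamma_X$. The rings $A$ and $\widehat\CO_{Y,e}=A_X\times_{A_C}A_\BP$ both surject onto $A_\BP$, with kernels $J$ and $(s)$. So $\psi$ maps $J$ into $(s)$, and we must show that $J\to(s)$ is bijective.

We first check that $\psi(J)$ generates $(s)$. Let $D$ be a nonzero Artinian quotient of $A_X/\psi(J)A_X$. Then $d^0\otimes D=0$, so
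$$D\cong\Hom(\CE_D,P_D)=\Hom_{X\times X}(\CE_X,\CO_{\Spec D}\boxtimes P).$$
The sheaf $\CO_{\Spec D}\boxtimes P$ is pure of dimension one, and its support meets $\Delta$ in one point. So it receives no nonzero map from $\CO_\Delta$. By (\ref{eq:EX}), the module $D$ embeds in $\Hom(j_*L\boxtimes\CO_C(k),\CO_{\Spec D}\boxtimes P)$, which is killed by $s$. Hence $s=0$ in every such $D$, and $s\in\psi(J)A_X$ by Krull's intersection theorem.

By Lemmas \ref{lem:hankel} and \ref{lem:conormal}, $J/J^2$ is a cyclic $A_C$-module. So $J=(f)$ is principal, and $\psi(f)$ generates $(s)$. For $m\ge1$, the quotient $J^m/J^{m+1}$ is an $A_C$-module generated by $f^m$. The $A_C$-linear map
$$J^m/J^{m+1}\to(s^m)/(s^{m+1})\cong A_C$$
sends this generator to a basis element, so it is bijective. Both filtrations are complete and separated, and therefore $J\to(s)$ is bijective.
\end{proof}

\begin{thm}\label{thm:mod}
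The moduli space $M_\tau([\CO_x])$ is isomorphic to $X\sqcup_C\BP^{n-1}$, with $C\subset\BP^{n-1}$ a rational normal curve, and it carries a universal family.
\end{thm}

\begin{proof}
The morphism $\gamma\colon Y\to\Spl(X)$ is \'etale by Proposition \ref{prop:etale}, and it is injective on $\BC$-points. So it is an open immersion. The $\BC$-points of its image are the $\tau$-stable objects of Proposition \ref{prop:objects}, so its image is $M_\tau([\CO_x])$. Over this open subspace, the determinant of cohomology is a line bundle of weight $\chi(\CO_x)=1$ on the gerbe of Theorem \ref{thm:spl}. The gerbe is therefore trivial, and a section of it is a universal family.
\end{proof}

\end{document}
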